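\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal screening with payments and ordeals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer allocates a good using payments and any number of ordeals. Agents privately know their value for the good and their cost of each ordeal. I solve this multidimensional screening problem when the inverse hazard rate of values is concave. However costs are distributed, every mechanism can be replaced by a menu of ways to pay for the good with certainty. The menu leaves each wealth group equally well off, raises more revenue, and targets the good better under every merit function. Moreover, first-order conditions among menus characterize optimality among all mechanisms. I use this to determine when ordeals should be used, what form they take, and which equitable mechanism is best.
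\end{abstract}

\section{Introduction}

There are three ways to get a seat at Shakespeare in the Park in New York: donate to the theater, stand in line, or win a lottery. Programs that hand out housing or medical appointments choose among the same three tools, and each has a familiar flaw. Prices favor the rich, lines waste time, and lotteries ignore need. A literature going back to \citet{weitzman} compares such tools with one another. A designer, however, is free to combine them.

\citet{tokarski} shows that combining them matters. When payments burden the poor and ordeals burden the rich, the two together implement any allocation that is increasing in a given measure of merit, whereas either one alone generically cannot screen equitably at all. That result concerns feasibility. It does not count the cost of the ordeals, so it leaves open what the designer should actually do, with or without an equity constraint. The obstacle is that her problem is one of multidimensional screening. Optimal mechanisms in such problems often randomize, and they are known only in special cases.

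This paper solves the designer's problem under a hazard rate condition. Agents privately know their willingness to pay and their money costs of $n$ ordeals. I call agents with the same costs a \emph{wealth group}. The designer may offer any collection of lotteries, each tied to a nonnegative payment and any ordeals. She cares about agents' welfare, with arbitrary weights on wealth groups, about her budget, and about whether the good reaches those who deserve it. The condition is that the conditional inverse hazard rate of willingness to pay is concave. It restricts only the distribution of values \emph{within} wealth groups, and it covers uniform, exponential and Pareto type II needs.

My main result, Theorem \ref{th:main}, says that any mechanism can be replaced by a \emph{payment menu}: a list of combinations of money and ordeals, each of which buys the good for sure. The replacement gives every wealth group exactly the same expected utility and collects more money from each. It also brings the allocation closer to every merit cutoff at once and, if values are unbounded, uses less of the good. The result holds for any number of ordeals and any distribution of wealth groups. When values and costs are independent, concavity is also necessary for it.

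Theorem \ref{th:opt} then identifies the best mechanism. Although the designer's objective need not be concave in prices, a menu that cannot be improved by a small change of prices cannot be improved by any mechanism. With one ordeal this gives a one-parameter family of inequalities, which includes a necessary and sufficient condition for an ordinary market to be optimal. The shape of an explicit \emph{ideal price} function tells whether to look for a single price, a single rebate, or a sliding scale of rebates. Finally, Theorem \ref{th:equity} considers a utilitarian designer with a scarce good who must satisfy the equity constraint for \emph{some} merit function. Her best mechanism allocates by need alone, and it is strictly worse than her unconstrained optimum.

Menus of money and time prices were proposed by \citet{nst}, and ordeals as a targeting device by \citet{nz}. Optimal mechanisms with one instrument are well understood, whether it is wasteful \citep{hr,condorelli} or monetary \citep{dka,adk}, and \citet{yda} compare instruments used one at a time. Among papers that combine instruments, \citet{yang} shows that ordeals are useless when agents with higher values find them less costly. In my setting, as in Tokarski's, the rich typically have both higher values and higher ordeal costs. \citet{yangbundling} characterizes when ordeals help a monopolist, for one-dimensional types and deterministic mechanisms. \citet{searchable} study one good, nonnegative payments and many ordeals, as I do, but optimize within a restricted class of searchable menus. \citet{tolls} combines tolls with damages and restricts attention to deterministic mechanisms. \citet{ddak} study a related two-dimensional problem in which the second instrument is labor supply. I allow all lotteries and menus, and derive the optimality of deterministic mechanisms.

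The paper also belongs to the literature on when randomization is unnecessary. It is unnecessary for a seller of one good \citep{rz}, but not for a seller of several \citep{thanassoulis,ddt}. The sufficient conditions of \citet{mm}, \citet{pavlov} and \citet{bm} for limiting it restrict the joint density of types. \citet{dhp} obtain deterministic prices from a condition on conditional distributions, in a model with private demands. My argument is different. It is suggested by the classical fact that certainty equivalents are concave when risk tolerance is concave \citep[Section 3.16]{hlp}. The hidden concavity behind Theorem \ref{th:opt} is in the spirit of \citet{fkm}, and its optimality conditions resemble the sweeping conditions of \citet{rc}.

Section \ref{sec:model} sets out the model. Section \ref{sec:menus} proves the dominance of payment menus and Section \ref{sec:opt} finds the best one. Section \ref{sec:equity} imposes exact equity, Section \ref{sec:role} examines the concavity assumption, and Section \ref{sec:disc} discusses the results.

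\section{Model}\label{sec:model}

The designer assigns each agent a probability $x\in[0,1]$ of receiving a good, a payment $p\geq 0$, and ordeals $q\in\R^n_+$. An agent's type $(\kappa,\lambda)$ consists of her value for the good and her unit costs of the ordeals, all measured in money. Writing $y=(p,q)$ and $c=(1,\lambda)$, her utility is
\[
\kappa x-p-\lambda\cdot q=\kappa x-c\cdot y .
\]
The wealth group $\lambda$ has distribution $F$ on a Borel set $\Lambda\subset\R^n_{++}$. Given $\lambda$, the value $\kappa$ has a strictly positive density $g(\kappa,\lambda)$ on $(0,\bar\kappa(\lambda))$, where $\bar\kappa(\lambda)\leq\infty$. Let $\Theta$ be the set of types and $\E_\lambda$ the expectation given $\lambda$. I assume that $\E[\kappa]$ and every $\E_\lambda[\kappa]$ are finite. All functions are measurable, and monotonicity is weak unless stated otherwise. Define each group's demand, consumer surplus and inverse hazard rate:
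\[
D(\kappa,\lambda)=\int_\kappa^\infty g(s,\lambda)\,ds,\qquad
S(\kappa,\lambda)=\int_\kappa^\infty D(s,\lambda)\,ds,\qquad
\tau(\kappa,\lambda)=\frac{D(\kappa,\lambda)}{g(\kappa,\lambda)} .
\]

A \emph{mechanism} is a map $(x,y):\Theta\to[0,1]\times\R^{n+1}_+$ whose indirect utility $U=\kappa x-c\cdot y$ satisfies, for all types,
\begin{align}
U(\kappa,\lambda)&\geq \kappa\, x(\hat\kappa,\hat\lambda)-c\cdot y(\hat\kappa,\hat\lambda),\tag{IC}\label{IC}\\
U(\kappa,\lambda)&\geq 0.\tag{IR}\label{IR}
\end{align}

\begin{definition}
A \textbf{payment menu} is a closed, possibly empty, set of options $y\in\R^{n+1}_+$. Its \textbf{price function} $k(\lambda)$ is the smallest value of $c\cdot y$ over the set. Agents with $\kappa>k(\lambda)$ choose a cheapest option and get $x=1$. The others get and pay nothing.
\end{definition}

\begin{remark}
\citet{tokarski} allows negative payments, and his construction pays agents who receive no good to complete ordeals. I rule out such handouts, as do \citet{searchable}. Revenue can still be returned as a lump sum, which is one reason for the designer to value it.
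\end{remark}

\subsection{The designer's objective}

Each unit of the good costs $\mu\geq0$, which may be the shadow price of a limited supply. The designer puts a bounded weight $\omega(\kappa,\lambda)\geq 0$ on each agent's utility. The weight is increasing in $\kappa$ (for instance, constant) and arbitrary in $\lambda$.

She may also care about desert. A merit function that increases with need, together with a merit threshold, defines in each group a cutoff $k_\eta(\lambda)\in[0,\bar\kappa(\lambda)]$ above which agents deserve the good. The group's \emph{merit loss} counts both kinds of error, weighted by their distance from the cutoff:
\[
\E_\lambda\big[\,|\kappa-k_\eta|\cdot|x-\one_{\kappa>k_\eta}|\,\big]=\E_\lambda\big[(\kappa-k_\eta)(\one_{\kappa>k_\eta}-x)\big].
\]
It enters the objective with weight $-\gamma(\lambda)\leq0$, and both $\gamma$ and $k_\eta$ are bounded. Up to a constant, the designer therefore maximizes
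\[
W=\E\big[\omega U+p+(\psi-\mu)x\big],\qquad\text{where }\ \psi(\kappa,\lambda)=\gamma(\lambda)\,(\kappa-k_\eta(\lambda)).
\]
This includes profit maximization, weighted utilitarian welfare, and the trade-off between welfare and merit. I write $\Omega(\kappa,\lambda)=\int_\kappa^\infty\omega(s,\lambda)g(s,\lambda)\,ds$.

\subsection{Concave inverse hazard rates}

\begin{assumption}\label{ass:conc}
For every $(\kappa,\lambda)\in\Theta$ there are $a\in\R$ and $e=(e_0,\dots,e_n)\in\R^{n+1}_+$, depending measurably on $(\kappa,\lambda)$, such that
\begin{equation}\label{eq:support}
\tau(\hat\kappa,\hat\lambda)\leq a\hat\kappa+e\cdot\hat c\quad\text{for all }(\hat\kappa,\hat\lambda)\in\Theta,\quad\text{with equality at }(\kappa,\lambda).
\end{equation}
\end{assumption}

\begin{assumption}\label{ass:cost}
These coefficients satisfy $e_0+\mu a\geq0$.
\end{assumption}

When $\Theta$ is the whole positive orthant, Assumption \ref{ass:conc} says exactly that $\tau$ is concave. Assumption \ref{ass:cost} is automatic when values are unbounded, since \eqref{eq:support} then forces $a\geq0$. With bounded values, it says that the good is not too costly. Neither assumption involves $F$.

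To interpret them, consider the preferences in \citet{tokarski}: utility is $\beta x-w(\alpha)p-z(\alpha)q$, where $\beta$ is need and a higher $\alpha$ means a poorer agent. The functions $w,z$ are positive and $C^2$, with $w'>0>z'$, and I let $\alpha$ range over a compact interval. Then $\lambda=z/w$ rises with wealth, and $\kappa=\beta\rho(\lambda)$, where $\rho=1/w$. I call this the \emph{benchmark economy} if in addition:
\begin{enumerate}[label=(\alph*),nosep]
\item need is independent of wealth, with a concave inverse hazard rate $\tau_0$ on $(0,\bar\beta)$;
\item $z$ is convex as a function of $w$.
\end{enumerate}
Condition (a) holds for all generalized Pareto distributions with finite mean, where $\tau_0$ is affine, and for Weibull distributions with shape at most one. Condition (b) holds if $z$ is a negative power of $w$. It says that every group is favored by some mix of the two instruments.

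\begin{lemma}\label{lem:bench}
In the benchmark economy, $\rho$ is concave, $\rho'>0$, and $p_\rho:=\rho-\lambda\rho'$ is positive and increasing. Assumption \ref{ass:conc} holds, and Assumption \ref{ass:cost} holds if $\mu\leq\bar\beta\,p_\rho(\lambda)$ for all $\lambda$.
\end{lemma}

\begin{proof}
The curve $(w,z)$ is convex and decreasing, so its tangent at $\alpha$ gives $p,q>0$ with $w(\hat\alpha)p+z(\hat\alpha)q\geq1$, with equality at $\hat\alpha=\alpha$. Dividing by $w(\hat\alpha)$ gives $\rho(\hat\lambda)\leq p+\hat\lambda q$, with equality at $\lambda$. Hence $(p,q)=(p_\rho,\rho')$, which proves the first claim. Next, $\tau=\rho\,\tau_0(\kappa/\rho)$. Let the tangent to $\tau_0$ at $\kappa/\rho(\lambda)$ have slope $a$ and intercept $i\geq0$. Then \eqref{eq:support} holds with $e=i\cdot(p_\rho,\rho')$. Finally, $e_0+\mu a$ is $p_\rho$ times the value of this tangent at $\mu/p_\rho$, which is nonnegative if $\mu/p_\rho\leq\bar\beta$.
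\end{proof}

\section{The dominance of payment menus}\label{sec:menus}

Given a mechanism, define the \emph{equivalent price} $k(\lambda)\in[0,\bar\kappa(\lambda)]$ of each group by
\begin{equation}\label{eq:equiv}
S(k(\lambda),\lambda)=\E_\lambda[U].
\end{equation}
It exists and is unique because $0\leq U\leq\kappa$. A designer who observed wealth could charge each group its equivalent price. The main result says that she can do so without observing wealth, and that she gains from it.

\begin{theorem}\label{th:main}
Under Assumption \ref{ass:conc}, for every mechanism there is a payment menu that serves exactly the agents whose values exceed their equivalent price. In every wealth group, this menu:
\begin{enumerate}[label=(\roman*),nosep]
\item gives the same expected utility, and a weakly higher $\E_\lambda[\omega U]$ for every $\omega$ increasing in $\kappa$;
\item has a weakly lower merit loss for every merit cutoff;
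\item collects weakly more money and, if $\bar\kappa(\lambda)=\infty$, uses weakly less of the good;
\item yields a weakly higher $\E_\lambda[p-\mu x]$ if Assumption \ref{ass:cost} holds. The gain is strict if that assumption holds strictly and the allocation changes for a positive share of the group.
\end{enumerate}
In particular, under Assumptions \ref{ass:conc} and \ref{ass:cost} the menu weakly increases $W$.
\end{theorem}

For intuition, suppose $\kappa$ and $\lambda$ are independent. Within a group, any mechanism amounts to a random price. Incentive compatibility across groups makes this random price concave in $\lambda$, in the sense of second-order stochastic dominance. The equivalent price is its certainty equivalent for the utility function $-S$, whose risk tolerance is $\tau$. Concave risk tolerance makes certainty equivalents concave. So $k$ is concave in $\lambda$, as the price function of a menu must be.

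The proof has three steps. I first construct an option for each group that costs it exactly its equivalent price. I then show that no other group finds this option cheaper than its own. To do so, I add up the original incentive constraints along a carefully chosen matching between the two groups. The last step compares outcomes.

\begin{proof}
Within a group, \eqref{IC} implies that $x$ is increasing in $\kappa$ and is a subgradient of $U$. Since $0\leq U\leq\kappa$,
\begin{equation}\label{eq:env}
U(\kappa,\lambda)=\int_0^\kappa x(s,\lambda)\,ds,\qquad \E_\lambda[U]=\int xD\,d\kappa,\qquad \E_\lambda[\omega U]=\int x\,\Omega\,d\kappa .
\end{equation}
If $k(\lambda)=0$ for some group, that group gets $(x,y)=(1,0)$. By \eqref{IC} so does everyone, and the mechanism is already a menu. Assume therefore that $k>0$ everywhere. A group with $k(\lambda)=\bar\kappa(\lambda)$ gets $(0,0)$, and I construct no option for it.

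\medskip\noindent\textbf{Step 1: the options.} Fix a group with $0<k(\lambda)<\bar\kappa(\lambda)$ and drop the argument $\lambda$. Let $\Delta=\one_{\kappa>k}-x$ be the change in its allocation. Note that $\E_\lambda[h\Delta]=\int (h/\tau)\Delta D\,d\kappa$ for any integrable $h$.

\begin{fact}\label{fact}
If $J:(0,\bar\kappa)\to\R$ is increasing, then $\int J\Delta D\,d\kappa\in[0,\infty]$. The integral is positive if $J$ is strictly increasing and $\Delta\neq0$ on a set of positive measure.
\end{fact}

\noindent Indeed, $\int\Delta D\,d\kappa=0$ by \eqref{eq:equiv} and \eqref{eq:env}, and $(J-J(k))\Delta\geq0$ pointwise.

By Assumption \ref{ass:conc}, $\tau$ is concave in $\kappa$. It is therefore locally Lipschitz, and $g=D/\tau$ is continuous. The coefficients $a(\kappa)$ and $e(\kappa)$ satisfy $a=\tau'$ almost everywhere and $c\cdot e=\tau-a\kappa$. Both are locally bounded, because $a$ is a supergradient, $e\geq0$ and $c\gg0$. Define the vectors
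\[
H(\kappa)=\int_k^\kappa\frac{e(s)}{\tau(s)^2}\,ds,\qquad Y=\int H\Delta D\,d\kappa,\qquad \tilde y=\frac{\E_\lambda[y]+Y}{D(k)} .
\]
Each coordinate of $H$ is increasing, so $Y\geq0$ by Fact \ref{fact}. Since $(\kappa/\tau)'=c\cdot e/\tau^2$, we have $c\cdot H=\kappa/\tau-k/\tau(k)$, and so $c\cdot Y=\E_\lambda[\kappa\Delta]$. Thus $Y$ is finite. So is $\E_\lambda[y]$, because $c\cdot y\leq\kappa$. Hence $\tilde y\in\R^{n+1}_+$, and
\[
D(k)\,c\cdot\tilde y=\E_\lambda[\kappa x-U]+\E_\lambda[\kappa\Delta]=\E_\lambda[\kappa\one_{\kappa>k}]-S(k)=kD(k).
\]
That is, $\tilde y$ costs this group exactly $k$.

\medskip\noindent\textbf{Step 2: incentive compatibility.} Take any group $\hat\lambda$ and mark its functions with hats. Fix a number $b\in(0,k(\hat\lambda))$. I show that $\hat c\cdot\tilde y\geq b$.

Let $r=D(k)/\hat D(b)$. Match type $(\kappa,\lambda)$ with type $(T(\kappa),\hat\lambda)$, where $T(\kappa)\geq0$ is defined by
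\[
\hat D(T(\kappa))=\min\{1,\ D(\kappa)/r\}.
\]
The map $T$ is continuous and increasing, and $T(k)=b$. Where $T>0$, it is $C^1$ with $T'=\hat\tau(T)/\tau$. Since $D(\kappa)$ is uniformly distributed in group $\lambda$, we have $\Pr_\lambda(T>s)=\min\{1,r\hat D(s)\}$ for $s\geq0$, and this equals $r\hat D(s)$ for $s\geq b$. Setting $\hat U(0)=0$ and using \eqref{eq:equiv} and \eqref{eq:env},
\begin{align}
\E_\lambda[\hat U(T)]&=\int\hat x(s)\,{\Pr}_\lambda(T>s)\,ds\leq r\hat S(k(\hat\lambda))\leq r\hat S(b),\label{eq:one}\\
\E_\lambda[T\one_{\kappa>k}]&=bD(k)+\int_b^\infty {\Pr}_\lambda(T>s)\,ds=bD(k)+r\hat S(b).\label{eq:two}
\end{align}
Now, $\hat c\cdot y(\kappa)\geq T(\kappa)x(\kappa)-\hat U(T(\kappa))$ for every $\kappa$. This is \eqref{IC} when $T(\kappa)>0$, and it follows from $y\geq0$ when $T(\kappa)=0$. Taking expectations and applying \eqref{eq:one} and \eqref{eq:two} gives
\[
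\hat c\cdot\E_\lambda[y]\geq \E_\lambda[Tx]-r\hat S(b)=bD(k)-\E_\lambda[T\Delta].
\]
Adding $\hat c\cdot Y$ to both sides,
\[
D(k)\,(\hat c\cdot\tilde y-b)\geq\int J\Delta D\,d\kappa,\qquad\text{where }\ J=\hat c\cdot H-T/\tau .
\]
The function $J$ is continuous, and it is increasing on the initial interval where $T=0$. Where $T>0$, it is locally Lipschitz and, almost everywhere,
\[
J'=\frac{aT+e\cdot\hat c-\hat\tau(T)}{\tau^2}\geq0
\]
by \eqref{eq:support}. Fact \ref{fact} now gives $\hat c\cdot\tilde y\geq b$. Letting $b\uparrow k(\hat\lambda)$ yields $\hat c\cdot\tilde y\geq k(\hat\lambda)$.

Let the menu be the closure of the set of all options $\tilde y$. Every group with $k(\lambda)<\bar\kappa(\lambda)$ finds its own option cheapest, at cost $k(\lambda)$, and I let it choose that option. Every other group faces a cost of at least $\bar\kappa(\lambda)$ and stays out, as it did before.

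\medskip\noindent\textbf{Step 3: outcomes.} Return to the group of Step 1. Its expected utility is unchanged by \eqref{eq:equiv}, and its expected payment rises by $Y_0\geq0$. The remaining claims follow from Fact \ref{fact} with four choices of $J$.
\begin{itemize}[nosep]
\item For weighted utility, take $J=\Omega/D$. This is the average weight above $\kappa$, so it is increasing.
\item For merit loss, take $J=(\kappa-k_\eta)/\tau$. Then $\tau^2J'=ak_\eta+e\cdot c$, which is nonnegative by \eqref{eq:support} because $k_\eta\in[0,\bar\kappa]$.
\item For the use of the good, take $J=-1/\tau$. Then $\tau^2J'=a$, which is nonnegative if $\bar\kappa=\infty$.
\item For net revenue, take $J=H_0-\mu/\tau$. Then $\tau^2J'=e_0+\mu a$.\qedhere
\end{itemize}
\end{proof}

The replacement does not depend on $F$, $\omega$, $\gamma$, $k_\eta$ or $\mu$. Designers who disagree about redistribution and about desert can therefore all agree to it. It is not a Pareto improvement type by type: within each group, it moves utility from agents with low need to agents with high need.

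\section{Optimal mechanisms}\label{sec:opt}

In this section I maintain Assumptions \ref{ass:conc} and \ref{ass:cost}, and add a technical one.

\begin{assumption}\label{ass:tech}
$\Lambda$ is compact and convex, and $F$ has a density $f$. The function $\bar\kappa:\Lambda\to(0,\infty]$ is continuous, $g$ and $D$ are continuous on $\Theta$, and $\E_\lambda[\kappa]$ is bounded.
\end{assumption}

\subsection{Screening with many ordeals}

The price functions of nonempty menus form the cone $\K$ of nonnegative concave functions on $\R^n_{++}$. Under $k\in\K$, almost every group has a unique cheapest option, with ordeals $\nabla k$ and payment $p_k=k-\lambda\cdot\nabla k$. I write $W(k)$ for the resulting payoff. Call $k$ \emph{interior} if $0<k<\bar\kappa$ on $\Lambda$. If values are unbounded, a high posted price beats the empty menu, so an optimal menu is either interior or gives the good to everyone for free.

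Suppose the designer raises an interior $k$ by a small multiple of $h\in\K$. Each recipient pays an additional $p_h$ in money. The cost of a unit increase in group $\lambda$'s price is
\[
L_k(\lambda)=\Omega+(p_k+\psi-\mu)\,g,
\]
where $\Omega$, $\psi$ and $g$ are evaluated at $(k(\lambda),\lambda)$. The first term is the harm to recipients and the second is the value of those who drop out. The net effect is
\[
W_k'(h)=\int\big[p_h(\lambda)\,D(k(\lambda),\lambda)-h(\lambda)L_k(\lambda)\big]\,dF(\lambda).
\]

\begin{theorem}\label{th:opt}
Some payment menu maximizes $W$ among all mechanisms. If Assumption \ref{ass:cost} holds strictly, the optimal allocation is unique almost everywhere. An interior $k\in\K$ is optimal among all mechanisms if and only if
\begin{equation}\label{eq:foc}
W_k'(h)\leq0\ \text{ for all }h\in\K,\qquad\text{and}\qquad W_k'(k)=0 .
\end{equation}
\end{theorem}

The proof is in the appendix, but the reason for sufficiency is simple. Suppose some mechanism beats $k$. Run it with a small probability, and run $k$ otherwise. This gives a first-order gain. Theorem \ref{th:main} converts the mixture into a menu that is close to $k$ and keeps the gain, which contradicts \eqref{eq:foc}.

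\subsection{Screening with one ordeal}

Let $n=1$ and $\Lambda=[\underline\lambda,\bar\lambda]$. Every $k\in\K$ can be written on $\Lambda$ as
\[
k(\lambda)=\int_\Lambda h_l(\lambda)\,m_k(dl),\qquad h_l(\lambda)=\min\{\lambda/l,\,1\},
\]
for a finite measure $m_k\geq0$.\footnote{The payment $p_k$ is increasing and lies in $[0,k(\bar\lambda)]$. Let $m_k$ have distribution function $p_k(\lambda+)$ on $[\underline\lambda,\bar\lambda)$ and total mass $k(\bar\lambda)$. After division by $\lambda$, the two sides agree at $\bar\lambda$ and both have derivative $-p_k/\lambda^2$ almost everywhere.} So a menu is a list price $m_k(\Lambda)$, of which $m_k(dl)$ dollars can be worked off at the wage $l$. By Fubini's theorem, $W_k'(h)=\int R\,dm_h$, where
\[
R(l)=W_k'(h_l)=\int_l^{\bar\lambda}D(k(\lambda),\lambda)\,dF(\lambda)-\int_\Lambda\min\{\lambda/l,1\}\,L_k(\lambda)\,dF(\lambda)
\]
is continuous. Theorem \ref{th:opt} thus says that an interior $k$ is optimal if and only if
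\begin{equation}\label{eq:R}
R\leq0\ \text{ on }\Lambda,\qquad R=0\ \text{ on the support of }m_k .
\end{equation}

A market with posted price $P$ is the case in which $m_k$ is concentrated at $\underline\lambda$. Computing $l(R(l)-R(\underline\lambda))$ shows that an interior $P$ is optimal among all mechanisms if and only if it satisfies the usual first-order condition $R(\underline\lambda)=0$ and
\[
\int_{\underline\lambda}^{l}(l-\lambda)L_P(\lambda)\,dF(\lambda)\ \leq\ l\int_{\underline\lambda}^{l}D(P,\lambda)\,dF(\lambda)\qquad\text{for all }l\in\Lambda .
\]
The two sides are the benefit and the cost of a small rebate earned at wage $l$. If no such rebate helps, then no combination of ordeals and lotteries does.

To describe the optimal menu, call the economy \emph{smooth} if $f$ is positive and $C^1$, $D$ is $C^1$ on $\Theta$, and $\Omega$ and $\psi$ are continuous. Define the virtual value
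\[
\phi(\kappa,\lambda)=\big[\Omega-D+(\kappa+\psi-\mu)g\big]f-\frac{\partial}{\partial\lambda}\big(\lambda Df\big).
\]
The first term is what the designer would use if she observed wealth. The second accounts for the ordeals needed to elicit it. An \emph{ideal price} is a function $k^*:\Lambda\to\R$ such that $\phi(\kappa,\lambda)$ has the sign of $\kappa-k^*(\lambda)$.

\begin{proposition}\label{prop:shape}
Suppose the economy is smooth and $k$ is interior and optimal. Then $k$ is constant near $\bar\lambda$, so the richest groups pay only money. If there is an ideal price $k^*$, then also:
\begin{enumerate}[label=(\roman*),nosep]
\item if $k^*$ is decreasing, $k$ is a posted price;
\item if $k^*$ is convex, $k$ is a posted price with at most one rebate, earned by a fixed ordeal;
\item if $k^*$ is concave, there are $l_1\leq l_2$ such that $k$ is affine below $l_1$, equal to $k^*$ on $(l_1,l_2)$, and constant above $l_2$.
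\end{enumerate}
\end{proposition}

As an example, take the benchmark economy with standard exponential need and $\rho=\lambda^\varepsilon$, where $0<\varepsilon<1$. Let the designer be \emph{utilitarian}, meaning that $\gamma=0$ and $\omega=\nu w$ for a constant $\nu>0$. Then $D=\exp(-\kappa\lambda^{-\varepsilon})$, and direct calculation gives
\[
k^*(\lambda)=\frac{\mu-\nu+\lambda^\varepsilon\,\big(2+\lambda f'(\lambda)/f(\lambda)\big)}{1-\varepsilon}.
\]
Suppose $f=C\lambda^{-1-s}$. If $s\geq1$, case (i) applies and ordeals are useless, although the designer cares more about the poor and ordeals favor them. If $s<1$, case (iii) applies. Its middle region, a sliding scale of rebates, can be essential. When $s=\varepsilon$ and $\mu=\nu$, the payoff from a menu equals its revenue. A single option then contributes at most $\int_0^\infty pe^{-p\lambda^{-\varepsilon}}C\lambda^{-1-\varepsilon}d\lambda\leq C/\varepsilon$, whereas $k=\rho$ yields $C(1-\varepsilon)e^{-1}\log(\bar\lambda/\underline\lambda)$. As inequality grows, any fixed number of options obtains a vanishing share of the optimum.

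\section{Optimal equitable mechanisms}\label{sec:equity}

Under the equity constraint of \citet{tokarski}, an implementable allocation is an increasing function of merit, and merit increases in both poverty $\alpha$ and need $\beta$. Whatever the merit function, such an allocation is \emph{non-regressive}: at each level of need, it is increasing in $\alpha$. Conversely, a non-regressive allocation is equitable for a weakly increasing merit function, namely itself. Optimizing over non-regressive mechanisms therefore optimizes over all merit functions at once.

Let $D_0$ and $S_0$ be the demand and surplus functions of need, and let $b^m$ maximize $bD_0(b)$.

\begin{theorem}\label{th:equity}
Consider a utilitarian designer in the benchmark economy, with unbounded need and a positive $C^1$ density $f$. Suppose the good is scarce, in the sense that $\mu\geq\nu b^m$. Then some $b^*\geq b^m$ solves
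\begin{equation}\label{eq:bstar}
\E[p_\rho]\,\big(b^*-\tau_0(b^*)\big)+\nu\,\tau_0(b^*)=\mu ,
\end{equation}
and the menu with price function $b^*\rho$ on $\Lambda$ is optimal among non-regressive mechanisms. It serves exactly the agents with need above $b^*$. It is strictly worse than the unconstrained optimum.
\end{theorem}

\begin{proof}
Since $\tau_0$ is positive and concave on $(0,\infty)$, both $\tau_0$ and $\beta/\tau_0$ are increasing. We have $b^m=\tau_0(b^m)$, so $b\geq\tau_0(b)$ for $b\geq b^m$. The left side of \eqref{eq:bstar} equals $\nu b^m$ at $b^m$ and is at least $\min\{\E[p_\rho],\nu\}\,b$ at any $b\geq b^m$. Hence $b^*$ exists. By Lemma \ref{lem:bench}, the options $b^*(p_\rho,\rho')$ generate the price function $b^*\rho$.

Take a non-regressive mechanism, and write its equivalent price as $k=b(\lambda)\rho$. By \eqref{eq:equiv} and \eqref{eq:env}, $S_0(b(\lambda))=\int xD_0\,d\beta$, so $b$ is increasing in $\lambda$. By Theorem \ref{th:main}, it suffices to bound the payoff of the corresponding menu. Either $b\equiv\infty$ and the menu is empty, or $p_k=p_\rho b-\lambda\rho b'\leq p_\rho b$ almost everywhere. In both cases the payoff is at most $\E[\Pi(b(\lambda),\lambda)]$, with equality for constant $b$, where
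\[
\Pi(b,\lambda)=\nu S_0(b)+(p_\rho b-\mu)D_0(b)=\int_b^\infty\chi(\beta,\lambda)D_0(\beta)\,d\beta,\qquad
\chi=\nu-\frac{\mu}{\tau_0}+p_\rho\Big(\frac{\beta}{\tau_0}-1\Big).
\]
Because $\chi$ is increasing in $\beta$,
\[
\Pi(b(\lambda),\lambda)-\Pi(b^*,\lambda)\leq\chi(b^*,\lambda)\,\big[S_0(b(\lambda))-S_0(b^*)\big].
\]
The first factor on the right has mean zero by \eqref{eq:bstar}. It is increasing in $\lambda$, since $p_\rho$ is increasing and $b^*\geq\tau_0(b^*)$. The second factor is decreasing in $\lambda$. By Chebyshev's covariance inequality, the product has nonpositive mean, which proves optimality. Finally, $b^*\rho$ is interior and strictly increasing, so by Proposition \ref{prop:shape} it is not an unconstrained optimum.
\end{proof}

Tilting the allocation further toward the poor is thus never worthwhile for this designer. Even neutrality is costly: recipients in group $\lambda$ bear a share $\lambda\rho'/\rho$ of the price in ordeals, and this share is positive for the very richest. The unconstrained designer lets them pay in money instead.

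\section{The role of concavity}\label{sec:role}

Without some assumption on values, lotteries can be strictly optimal. The following discrete example follows the logic of \citet{fedex}. Five agents have type $(\kappa,\lambda)=(2,11)$, two have type $(3,1)$, and three have type $(1,1)$. The designer maximizes revenue. Any menu has $k(1)\leq k(11)$, so it raises at most $10+5=15$ if it serves the first five agents, and at most $6$ otherwise. Now offer the options $(x,p,q)=(1,2,0)$ and $(1/2,\,9/20,\,1/20)$. The first seven agents are willing to choose the former and the last three the latter, which raises $15.35$.

With independent values and costs, concavity is exactly what the replacement in Theorem \ref{th:main} requires.

\begin{proposition}\label{prop:nec}
Let $n=1$, let $\Lambda$ be a nondegenerate interval, and let $\kappa$ be independent of $\lambda$ with a continuous density. Then $\tau$ is concave if and only if, for every mechanism, some payment menu gives every wealth group the same expected utility.
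\end{proposition}

\begin{proof}
If $\tau$ is concave, its tangents have nonnegative intercepts, so Assumption \ref{ass:conc} holds and Theorem \ref{th:main} applies.

Conversely, fix $\kappa^0\in(0,\bar\kappa)$. Choose $k(\lambda)=p+\lambda q$ with $p,q>0$ that takes the value $\kappa^0$ in the interior of a compact interval $I\subset\Lambda$ on which $k<\bar\kappa$. For any affine $\sigma$ and small $t$, each of $k\pm t\sigma$ is the price function of a single option. Mix these two menus with equal probabilities. A menu that gives the same expected utilities has, on $I$, the price function
\[
k_t=S^{-1}\Big(\tfrac12S(k+t\sigma)+\tfrac12S(k-t\sigma)\Big)=k-\frac{t^2\sigma^2}{2\tau(k)}+o(t^2).
\]
Since $k_t$ is concave and $k$ is affine, $\sigma^2/\tau(k)$ is convex on $I$. Let $\sigma$ agree with $\tau(k)$ at two points of $I$. Between them, convexity gives $\sigma^2/\tau(k)\leq\sigma$, that is, $\tau(k)\geq\sigma$. So $\tau$ is concave near every $\kappa^0$, and hence concave.
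\end{proof}

\section{Discussion}\label{sec:disc}

Lotteries and ordeals are both ways of keeping a subsidized good away from the rich. When the inverse hazard rate of values is concave and the good is not too costly, ordeals do this job better. The designer then loses nothing by posting a price and letting people work off part of it, and she can find the best such schedule by checking small reforms. This gives a welfare foundation for the menus of payment options that \citet{tokarski} motivates on grounds of equity.

The results have limits. Concavity excludes normal and lognormal needs. Proposition \ref{prop:nec} shows that it is needed for exact replacement, but not that it is needed for menus to be optimal under a particular objective. The proof also relies on costs being linear and on payments being nonnegative. I do not characterize the optimum when the designer can pay people for ordeals without giving them the good.

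\appendix
\section{Omitted proofs}

I use three standard facts about concave functions on an open convex set \citep[Theorems 10.9, 24.5 and 25.5]{rockafellar}. A pointwise bounded sequence has a locally uniformly convergent subsequence. If $k_j\to k$ pointwise and $k$ is differentiable at $\lambda$, then supergradients of $k_j$ at $\lambda$ converge to $\nabla k(\lambda)$. A concave function is differentiable almost everywhere. In particular, if $k_j\to k$ on $\Lambda$ within $\K$, then $p_{k_j}\to p_k$ almost everywhere. Note also that $0\leq p_k\leq k$.

\subsection{Proof of Theorem \ref{th:opt}}

For $k\in\K$,
\[
W(k)=\int\big[B(k(\lambda),\lambda)+p_k(\lambda)D(k(\lambda),\lambda)\big]dF,\qquad
B(b,\lambda)=\int_b^\infty\big[\omega\cdot(\kappa-b)+\psi-\mu\big]g\,d\kappa .
\]
Each type contributes at most $C(1+\kappa)\one_{\kappa>k(\lambda)}$ in absolute value, for a constant $C$ that does not depend on $k$.

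\medskip\noindent\textbf{Existence.} By Theorem \ref{th:main}, the supremum of $W$ over mechanisms equals its supremum over menus. If it is zero, the empty menu attains it. Otherwise, take a maximizing sequence $k_j\in\K$. Every $k\in\K$ satisfies $k(\hat\lambda)\leq k(\lambda)\max_i(\hat c_i/c_i)$. So either $k_j\to\infty$ everywhere or a subsequence is pointwise bounded. The first case gives $W(k_j)\to0$ by dominated convergence, a contradiction. In the second, a further subsequence converges to some $k\in\K$, and dominated convergence gives $W(k_j)\to W(k)$ along it.

\medskip\noindent\textbf{Uniqueness.} If Assumption \ref{ass:cost} holds strictly, Theorem \ref{th:main} implies that every optimal mechanism has $x\in\{0,1\}$ almost everywhere. The average of two optimal mechanisms is an optimal mechanism, so their allocations agree almost everywhere.

\medskip\noindent\textbf{An expansion.} Let $k$ be interior. For small $\epsilon>0$, the set $N=\{(\kappa,\lambda):\lambda\in\Lambda,\ |\kappa-k(\lambda)|\leq\epsilon\}$ is a compact subset of $\Theta$. Suppose $k_t\in\K$ satisfies $\sup_\Lambda|k_t-k|=O(t)$ as $t\downarrow0$. I claim that
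\begin{equation}\label{eq:expand}
W(k_t)-W(k)=W_k'(k_t)-W_k'(k)+o(t).
\end{equation}
Suppressing $\lambda$, the difference of the integrands is
\[
\big[B(k_t)-B(k)\big]+p_k\big[D(k_t)-D(k)\big]+(p_{k_t}-p_k)D(k)+(p_{k_t}-p_k)\big[D(k_t)-D(k)\big].
\]
The derivatives of $B$ and $D$ in their first argument are $-\Omega-(\psi-\mu)g$ and $-g$. On $N$, they are bounded and continuous in $\kappa$, uniformly in $\lambda$. So the first two terms sum to $-(k_t-k)L_k+o(t)$, uniformly in $\lambda$. The last term is $O(t)\,|p_{k_t}-p_k|$, whose integral is $o(t)$ by bounded convergence. This proves \eqref{eq:expand}.

\medskip\noindent\textbf{Necessity.} Apply \eqref{eq:expand} to $k_t=k+th$ and to $k_t=(1-t)k$.

\medskip\noindent\textbf{Sufficiency.} Suppose \eqref{eq:foc} holds, but some mechanism with indirect utility $U$ has payoff $W(k)+\delta$, where $\delta>0$. Average it with the menu $k$, with weights $t$ and $1-t$. By linearity, the result is a mechanism with payoff $W(k)+t\delta$. Its equivalent price $k_t$ satisfies
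\[
S(k_t(\lambda),\lambda)-S(k(\lambda),\lambda)=t\,\big(\E_\lambda[U]-S(k(\lambda),\lambda)\big).
\]
The right side is $O(t)$ uniformly, because $\E_\lambda[\kappa]$ is bounded. On $N$, the derivative $\partial S/\partial\kappa=-D$ is bounded away from zero. Hence $\sup_\Lambda|k_t-k|=O(t)$, and $0<k_t<\bar\kappa$ for small $t$. By Theorem \ref{th:main}, $k_t$ is then the restriction to $\Lambda$ of a function in $\K$ with $W(k_t)\geq W(k)+t\delta$. But \eqref{eq:foc} and \eqref{eq:expand} give $W(k_t)-W(k)\leq o(t)$, a contradiction.\qed

\subsection{Proof of Proposition \ref{prop:shape}}

Let $M(l)=lR(l)$, and write $d(l)=D(k(l),l)>0$. Differentiating gives
\[
M'(l)=\int_l^{\bar\lambda}(d-L_k)\,dF-l\,d(l)f(l),
\]
which is Lipschitz. Differentiating again and using $p_k+lk'=k$ gives $M''(l)=\phi(k(l),l)$ almost everywhere. The right side is continuous, so $M$ is $C^2$. By \eqref{eq:R}, $M\leq0$, and $M=0$ on the support of $m_k$.

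At the top, $M'(\bar\lambda)=-\bar\lambda\,d(\bar\lambda)f(\bar\lambda)<0$. Together with $M\leq0$, this forces $M(\bar\lambda)<0$. So $m_k$ has no mass near $\bar\lambda$, and $k$ is constant there. At the bottom,
\[
M'(\underline\lambda)=M(\underline\lambda)/\underline\lambda-\underline\lambda\,d(\underline\lambda)f(\underline\lambda)<0 .
\]
Let $Z$ be the part of the support of $m_k$ that lies in $(\underline\lambda,\bar\lambda)$. The function $k$ is affine on every open interval disjoint from $Z$, and constant above $Z$. If $Z$ is empty, $k$ is a posted price. Each $l\in Z$ is an interior maximum of $M$, so $M'(l)=0$ and $M''(l)\leq0$. Since $M''$ has the sign of $k-k^*$ and $M'(\underline\lambda)<0$,
\begin{equation}\label{eq:signs}
\text{for every }l\in Z:\qquad k(l)\leq k^*(l),\quad\text{and}\quad k(l_0)>k^*(l_0)\ \text{ for some }l_0<l .
\end{equation}

(i) If $k^*$ is decreasing, then $k-k^*$ is increasing. By \eqref{eq:signs}, $Z$ is empty.

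(ii) If $k^*$ is convex, then $k-k^*$ is concave. Suppose $Z$ contains $l<l'$. By Rolle's theorem applied to $M'$, the function $k-k^*$ vanishes somewhere in $(l,l')$. It is positive at some $l_0<l$, so by concavity it is positive at $l$. This contradicts \eqref{eq:signs}. Hence $Z$ has at most one point, and $k$ has at most two affine pieces, the last of which is flat.

(iii) Let $k^*$ be concave. If $Z$ has at most one point, take $l_1=l_2$. Otherwise, let $l_1=\inf Z$ and $l_2=\sup Z$. Consider an interval $(l,l')$ that is disjoint from $Z$ and has both endpoints in $Z$. There $k-k^*$ is convex, and it is nonpositive at the endpoints by \eqref{eq:signs}. So $M''\leq0$ on the interval. Since $M'(l)=M'(l')=0$, it follows that $M=0$ on it. Thus $M=0$ on all of $(l_1,l_2)$, so $M''=0$ and $k=k^*$ there.\qed

\end{document}
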